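\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\rr}{\mathbb{R}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{subsection}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{corollary}{Corollary}[subsection]
\newtheorem{definition}{Definition}[subsection]
\begin{document}

\begin{center}
{\large\textbf{ON THE QUASIMODES OF ARBITRARY QUADRATIC\\ DIFFERENTIAL OPERATORS}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\textbf{Abstract}. Pravda-Starov proved that a non-normal elliptic quadratic operator, whose symbol has a sector as its range, has semiclassical quasimodes at every interior point of this sector. We remove all the assumptions on the symbol and obtain a necessary and sufficient condition. For any complex quadratic form $q$ and any $z\neq0$, quasimodes of bounded energy exist at $z$ if and only if $\{\re q,\im q\}$ is negative somewhere on $q^{-1}(z)$. They can then be chosen exponentially accurate. If this condition fails and the Lie algebra generated by $\re q$ and $\im q$ is not solvable, we prove the global estimate $\|(q(x,h\xi)^w-z)u\|\geq\delta h\|u\|$, which excludes quasimodes of any kind. The power of $h$ is optimal.

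\section{Introduction}

\subsection{Some facts about quasimodes and pseudospectrum}

The resolvent of a non-normal operator can be very large far from the spectrum. This is usually detected by constructing approximate eigenfunctions, or quasimodes. For a semiclassical operator with principal symbol $p$, they exist at $z$ as soon as
\begin{equation}\label{bracket}
\exists X,\qquad p(X)=z,\quad \{\re p,\im p\}(X)<0.
\end{equation}
This was shown by Davies \cite{Da} for Schr\"odinger operators, and by Zworski \cite{Zw} in general by means of a construction of H\"ormander. Dencker, Sj\"ostrand and Zworski \cite{DSZ} obtained exponential accuracy for analytic symbols. Condition \eqref{bracket} is not necessary in general: it fails at $z=0$ for $hD_x-ix^3$, which annihilates $e^{-x^4/4h}$.

\subsection{Quadratic differential operators}

Let $q$ be a complex quadratic form on $\rr^{2n}$, let $\Sigma(q)=q(\rr^{2n})$, and let $P_h=q(x,h\xi)^w$ be its Weyl quantization. The main theorem of Pravda-Starov \cite[Theorem 2.2.1]{PS} assumes that $q$ is elliptic, that $\Sigma(q)\neq\cc$ and that $P_h$ is not normal. It provides quasimodes of accuracy $O(h^N)$, for every $N$, at all points of the interior $\mathring\Sigma(q)$.

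In this class, Hitrik, Sj\"ostrand and Viola \cite{HSV} pointed out an exponential lower bound for the resolvent and proved upper bounds. Viola \cite{Vi} gave upper bounds for partially elliptic operators. These works, like the theory of the singular space \cite{HPS,AB}, concern symbols with values in a half-plane. Without this restriction, Aleman and Viola \cite[Theorem 3.1]{AV} observed that the spectrum is $\cc$ if the bracket is non-zero at some zero of $q$, and M\"uller \cite{Mu} produced such zeros under rank assumptions.

We consider the following questions for a completely arbitrary quadratic form.
\begin{itemize}
\item[-] At which points $z$ does $P_h$ have quasimodes?
\item[-] What lower bound does $P_h-z$ satisfy at the other points?
\end{itemize}
The main work lies in proving that quasimodes do not exist. The set $q^{-1}(z)$ is usually not compact, and it may contain whole bicharacteristics on which the symbol is of infinite order. Moreover, \eqref{bracket} may hold at points arbitrarily close to $z$.

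\subsection{Semiclassical quasimodes}

\begin{definition}
A \emph{quasimode of accuracy $\omega(h)$} at $z$ is a family $(u_h)_{0<h\leq h_0}$ in $\mathcal S(\rr^n)$ such that $\|u_h\|=1$ and $\|(P_h-z)u_h\|=O(\omega(h))$ in $L^2(\rr^n)$. It has \emph{bounded energy} if $\|xu_h\|+\|hD_xu_h\|=O(1)$.
\end{definition}

Under the assumptions of \cite{PS}, some multiple of $q$ has a positive definite real part, so the energy of a quasimode is automatically bounded. A dilation shows that $P_h$ is unitarily equivalent to $hP$, where $P=q(x,\xi)^w$. The point $z=0$ therefore involves no semiclassical limit, and we leave it aside.

\section{Statement of the results}

\subsection{Some notation and preliminary facts}

We write $V=\rr^{2n}$ and
$$q=a+ib,\qquad c=\{a,b\}=H_ab=\partial_\xi a\cdot\partial_xb-\partial_xa\cdot\partial_\xi b,$$
with $a$ and $b$ real. The set
$$\Lambda_-(q)=\{q(X):X\in V,\ c(X)<0\}$$
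is open, because $q$ is a submersion where $c\neq0$. The maximal realization of $P$ is the closure of its restriction to $\mathcal S$, and its adjoint is $\bar q^w$ \cite[pp.~425--426]{Ho2}. The normal case is $c\equiv0$.

Let $\g$ be the real Lie algebra generated by $a$ and $b$ under the Poisson bracket. We regard the Hamilton field $H_r$ of a quadratic form $r$ also as a linear map of $V$. If $\g$ is solvable, then $H_c$ is nilpotent by Lie's theorem. Solvability is thus a very degenerate situation.

It never occurs for the non-normal operators of \cite{PS}. Indeed, let $a$ be positive definite and $\g$ solvable. The common kernel of the $H_r$, $r\in[\g,\g]$, is invariant under $\g$, and it is symplectic because $a$ is definite. Its symplectic complement is invariant, so it is zero by the theorems of Lie and Engel. Hence $c\equiv0$.

\subsection{Statement of the main results}

\begin{theorem}\label{T1}
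Let $q$ be any complex quadratic form on $\rr^{2n}$ and let $z\neq0$. The following are equivalent.
\begin{itemize}
\item[(i)] There is a quasimode at $z$ of bounded energy and accuracy $h^{2n}$.
\item[(ii)] There is a quasimode at $z$ of bounded energy and accuracy $e^{-\delta/h}$, for some $\delta>0$.
\item[(iii)] $z\in\Lambda_-(q)$.
\end{itemize}
\end{theorem}

The implication (iii)$\Rightarrow$(ii) is the known construction recalled above. The new one is (i)$\Rightarrow$(iii). Outside the solvable case, no condition on the energy is needed.

\begin{theorem}\label{T2}
Assume that $\g$ is not solvable, and let $z\neq0$, $z\notin\Lambda_-(q)$. There exist $\delta,h_0>0$ such that
$$\|(P_h-z)u\|\geq\delta h\|u\|,\qquad u\in\mathcal S(\rr^n),\quad 0<h\leq h_0.$$
\end{theorem}

The first corollary contains the theorem of \cite{PS}. The second one locates the semiclassical pseudospectrum, with the convention that the resolvent has infinite norm on the spectrum.

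\begin{corollary}\label{C1}
If $\Sigma(q)\neq\cc$, then either $c\geq0$ on $V$ and $\Lambda_-(q)$ is empty, or $\Lambda_-(q)=\mathring\Sigma(q)$. The second alternative holds if moreover $q$ is elliptic and $c\not\equiv0$.
\end{corollary}

\begin{corollary}\label{C2}
Assume that $\g$ is not solvable and let $z\neq0$. If $z\in\mathring\Sigma(q)$, then $\|(P_h-z)^{-1}\|\geq e^{\delta/h}$ for some $\delta>0$ and all small $h$. Otherwise $\|(P_h-z)^{-1}\|=O(h^{-1})$.
\end{corollary}

\noindent\textit{Example 1.} Let $q=\xi_1^2+ix_1^2+(\xi_2+ix_2)^2$. Then $\Sigma(q)=\cc$ and $c=4(x_1\xi_1+x_2^2+\xi_2^2)$, so $\g$ is not solvable. The set $\Lambda_-(q)$ is the union of the discs $|z-s-it|<\sqrt{st}$, $s,t>0$. Quasimodes therefore exist at $z\neq0$ exactly when $-\pi/12<\arg z<7\pi/12$.

\medskip
\noindent\textit{Example 2.} Theorem \ref{T2} applies to $q=(\xi_1+ix_1)^2+x_2^2$ and $z=1$. Testing on $e^{-x_1^2/2h}$ times a function concentrated near $x_2=1$ shows that the factor $h$ cannot be improved.

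\medskip
\noindent\textit{Example 3.} For $q=\xi_1^2+\xi_2^2+ix_1\xi_1$ we have $c=2\xi_1^2$, so $\Lambda_-(q)$ is empty. A dilation of $x_1$ makes the coefficient of $\xi_1^2$ arbitrarily small, and the limiting normal operator has spectrum $\{\re z\geq0\}$. On this half-plane, $P_h-z$ is thus not bounded below for any $h$. Hence neither the energy condition in Theorem \ref{T1} nor the assumption on $\g$ in Theorem \ref{T2} can be dropped. We do not classify the quasimodes of unbounded energy when $\g$ is solvable.

\section{The proofs of the results}

Replacing $q$ by $q/z$ changes neither $\g$ nor the sign of $c$. In proving the theorems we may therefore take $z=1$. We then study $P-\lambda$, where $\lambda=\tau^2=1/h\to+\infty$. Bounded energy now means
\begin{equation}\label{energy}
\|xu\|+\|D_xu\|=O(\tau).
\end{equation}
We use freely the invariance of the Weyl quantization under affine symplectic maps \cite[Theorem 18.5.9]{Ho1}.

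\subsection{Algebraic preliminaries}

For a real quadratic form $r$, let $r(X,Y)=\frac12\sigma(X,H_rY)$ be its polar form, $\sigma$ being the symplectic form, and let $\rad r=\ker H_r$. Polarizing $c=H_ab=-H_ba$ gives
\begin{equation}\label{polar}
c(X,\cdot)=b(H_aX,\cdot)-a(H_bX,\cdot)=-a(X,H_b\,\cdot)-a(H_bX,\cdot).
\end{equation}
We call $r$ \emph{indefinite} if it takes both signs. The cone $\{r=0\}$ then spans $V$, and its regular points are dense in it. A non-zero linear form vanishing on a non-empty open subset of this cone divides $r$. We also use repeatedly that a null vector of a semidefinite form lies in its radical.

The next lemma is due to Finsler and Yakubovich; see \cite{PT}.

\begin{lemma}\label{SL}
Let $p,r$ be real quadratic forms. If $r$ is indefinite and $p\geq0$ on $\{r=0\}$, then $p\geq\kappa r$ for some $\kappa\in\rr$. If $\{r>0\}$ is non-empty and $p\geq0$ there, then $p\geq\kappa r$ for some $\kappa\geq0$.
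\end{lemma}

\begin{proof}
Let $r(X)=1=-r(Y)$. The roots $t_-<0<t_+$ of $r(X+tY)$ have product $-1$, so
$$(t_+-t_-)\big(p(X)+p(Y)\big)=-t_-p(X+t_+Y)+t_+p(X+t_-Y)\geq0.$$
Thus $\kappa=\inf_{r=1}p$ works. This gives both statements for indefinite $r$. If $r\geq0$ in the second statement, then $p\geq0$ by density.
\end{proof}

A space $\cL$ of real linear forms is \emph{commutative} if $\{\cL,\cL\}=0$. We write $\cL^2$ for the span of the products of two of its elements.

\begin{lemma}\label{sol}
Let $\cL$ be commutative, let $y$ be a real linear form, possibly zero, with $\{y,\cL\}=0$, and put $\mathfrak n=\cL^2+yV^*$. If $\cL$ and $\rr y$ are invariant under $H_a$ and $H_b$, and if $c\in\rr b+\mathfrak n$, then $\g$ is solvable.
\end{lemma}

\begin{proof}
The bracket of two elements of $yV^*$ has the form $y\ell$ with $\{y,\ell\}=0$. The bracket of two elements of this form lies in $\rr y^2$. So $yV^*$ is a solvable ideal of $\mathfrak n$, with abelian quotient. Finally, $\mathfrak n$ is an ideal of codimension at most two in the Lie algebra $\rr a+\rr b+\mathfrak n$, which contains $\g$.
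\end{proof}

\subsection{Existence of semiclassical quasimodes}

For completeness we prove (iii)$\Rightarrow$(ii) directly. Let $q(X)=1$ and $c(X)<0$. In suitable linear symplectic coordinates, $dq(X)=|c(X)|^{1/2}(x_1+i\xi_1)$. After a translation by $\tau X$, the operator $P-\tau^2$ becomes
$$L=\omega(x_1+\partial_{x_1})+Q,\qquad\omega=|c(X)|^{1/2}\tau,$$
where $Q$ is a fixed quadratic operator. We solve $\partial_t\psi_t=L\psi_t$, $\psi_0=e^{-(|x|^2+x_1^2)/2}$, in the form
$$\psi_t=\exp\big(-\tfrac12M(t)x\cdot x+\omega v(t)\cdot x+\omega^2\eta_2(t)+\eta_0(t)\big).$$
This gives a polynomial system of differential equations independent of $\omega$, in which $v'=e_1-Me_1+O(|v|)$ and $\eta_2'=v_1+O(|v|^2)$. Hence $v=-te_1+O(t^2)$ and $\eta_2=-t^2/2+O(t^3)$. The exponent is therefore
$$-\tfrac12|x|^2-\tfrac12(x_1+\omega t)^2+O\big(|t|(1+|x|^2+\omega^2t^2)\big).$$
For a small fixed $t_0$ and $|t|\leq t_0$, both $\psi_t$ and $\nabla\psi_t$ are $O(e^{-(|x|^2+\omega^2t^2)/C})$.

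Put $u=\omega\int_{-t_0}^{t_0}\psi_t\,dt$. By dominated convergence, $u\to\sqrt{2\pi}\,e^{-|x|^2/2}$ in $L^2$ as $\omega\to\infty$, and $\|xu\|+\|D_xu\|$ stays bounded. Moreover $Lu=\omega(\psi_{t_0}-\psi_{-t_0})=O(e^{-\delta\tau^2})$. Translating back gives \eqref{energy}, and (ii) follows. The implication (ii)$\Rightarrow$(i) is trivial.

\subsection{Absence of quasimodes under a global sign condition}

Put $N=\{b=0\}$ and $\Gamma=N\cap\{a>0\}$. From now on we assume that $1\notin\Lambda_-(q)$, that is,
\begin{equation}\label{P}
c\geq0\quad\text{on }\Gamma.
\end{equation}
A \emph{null sequence} consists of unit vectors $u_j\in\mathcal S$ and numbers $\lambda_j=\tau_j^2\to+\infty$ such that $(P-\lambda_j)u_j\to0$. We often omit the index $j$. The two theorems follow from these statements.
\begin{itemize}
\item[(I)] There is no family of unit vectors $u_\lambda\in\mathcal S$, $\lambda\geq\lambda_0$, satisfying \eqref{energ}\ and $\|(P-\lambda)u_\lambda\|=O(\lambda^{1-2n})$.
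\item[(II)] If a null sequence exists, then $\g$ is solvable.
\end{itemize}
Here the energy condition \eqref{energy} reads
\begin{equation}\label{energ}
\big((x^2+D_x^2)u_\lambda,u_\lambda\big)=O(\lambda).
\end{equation}

Write $A=a^w-\lambda$ and $B=b^w$. We have
\begin{equation}\label{square}
\|(P-\lambda)u\|^2=\|Au\|^2+\|Bu\|^2+(c^wu,u).
\end{equation}
If $\|u\|=1$ and $\|(P-\lambda)u\|\leq\eps\leq1$, then $|(Au,u)|\leq\eps$ and $|(Bu,u)|\leq\eps$. Recall also that $(\sum\ell_i^2)^w=\sum(\ell_i^w)^2\geq0$ for real linear forms $\ell_i$. We first treat two cases.

\medskip
\noindent\textbf{Case 1:} $b=\pm\sum\ell_i^2$ is semidefinite. Then $\sum\|\ell_i^wu\|^2\leq\eps$.

\medskip
\noindent\textbf{Case 2:} there are constants $\gamma\geq0$ and $\kappa\in\rr$ such that
\begin{equation}\label{S}
c-\gamma a-\kappa b\geq0\quad\text{on }V.
\end{equation}
Writing this form as $\sum\ell_i^2$, we get from \eqref{square}
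$$\|Au\|^2+\|Bu\|^2+\sum\|\ell_i^wu\|^2+\gamma\lambda\leq C\eps.$$

\noindent\textit{Proof of \emph{(I)} in Cases 1 and 2.} Let $\lambda,\lambda'\in[\Lambda,2\Lambda]$ and $\eps=C\Lambda^{1-2n}$. In both cases $|(Bu_\lambda,u_{\lambda'})|\leq C\eps^{1/2}$. Since $P-P^*=2iB$, it follows that
$$|\lambda-\lambda'|\,|(u_\lambda,u_{\lambda'})|\leq C\eps^{1/2}.$$
Take $J=[C_1\Lambda^n]$ equally spaced values of $\lambda$, with $C_1$ fixed. In each row of the Gram matrix, the moduli of the off-diagonal entries have sum $O(\eps^{1/2}\Lambda^{-1}J\log J)=o(1)$. This matrix thus has norm at most $2$ for large $\Lambda$.

Let $\Pi$ be the spectral projection of $x^2+D_x^2$ on $[0,C_2\Lambda]$. By \eqref{energ} we can fix $C_2$ so that $\|\Pi u_\lambda\|^2\geq1/2$. Then $J/2\leq2\operatorname{rank}\Pi\leq C_3\Lambda^n$, with $C_3$ independent of $C_1$. This is false for large $C_1$. \hfill$\Box$

\medskip
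\noindent\textit{Proof of \emph{(II)} in Cases 1 and 2.} Let $\cL$ be the set of real linear forms $\ell$ such that $e^{it\ell^w}u_j-u_j\to0$ for all $t\in\rr$. By the Weyl commutation relations, $\cL$ is a commutative vector space. It contains the $\ell_i$.

In Case 2 we must have $\gamma=0$. Also $e^{itA}u-u\to0$ and $e^{itB}u-u\to0$, so $\cL$ is invariant under the flows of $H_a$ and $H_b$. Lemma \ref{sol} applies with $y=0$.

In Case 1, let $\ell\in\cL$ and $W_t=e^{itA}e^{i\ell^w}e^{-itA}$. Since $[\ell_i^w,W_t]$ is a scalar multiple of $W_t$,
$$(W_tu,Bu)=\pm\sum(\ell_i^wW_tu,\ell_i^wu)\to0$$
locally uniformly in $t$, and likewise for $W_t^*$. As $Au=-iBu+o(1)$, the derivative $i([A,W_t]u,u)$ of $(W_tu,u)$ tends to zero. Thus $(W_tu,u)\to1$, and $\cL$ is invariant under $H_a$. Since $b\in\cL^2$, Lemma \ref{sol} applies again. \hfill$\Box$

\medskip
If $b$ is indefinite and $\Gamma$ is empty, then $a\leq\kappa b$ by Lemma \ref{SL}. This gives $\lambda\leq C\eps$, so there is no null sequence.

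\subsection{Absence of quasimodes in the remaining case}

Throughout this section, \emph{$b$ is indefinite, $\Gamma\neq\emptyset$, \eqref{P} holds, and \eqref{S} fails for all $\gamma\geq0$ and $\kappa\in\rr$}. This does occur: take $q=x_1\xi_2-\xi_1^2+ix_1x_2$, for which $c=x_1^2-2x_2\xi_1$. We fix a null sequence and put
$$R=\rad a\cap\rad b.$$
Since $H_ba=-c$, condition \eqref{P} implies
\begin{equation}\label{mono}
a(e^{-tH_b}X)\geq a(X),\qquad X\in\overline\Gamma,\quad t\geq0.
\end{equation}

\subsubsection{Geometry of the characteristic set}

\begin{lemma}\label{reg}
\emph{(a)} If $b(v)=0$ and $b(v,\cdot)\neq0$, then $a(v,\cdot)$ and $c(v,\cdot)$ are not both multiples of $b(v,\cdot)$.

\emph{(b)} We have $a\leq0$ on $\rad b$.

\emph{(c)} If $X\in\overline\Gamma$ and $db(X)\neq0$, then $da(X)$ and $db(X)$ are independent.
\end{lemma}

\begin{proof}
(a) Otherwise, for some $t$ and $\kappa$, both $a-tb$ and $c-\kappa b$ are invariant under translation along $v$. Every $Y$ with $b(v,Y)\neq0$ has such a translate in $N$. Hence $c-\kappa b\geq0$ on the non-empty set $\{a-tb>0\}$, and Lemma \ref{SL} yields \eqref{S}.

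(b) Let $X\in\rad b$ with $a(X)>0$, and let $Y\in N$. Then $Y+tX\in\Gamma$ for large $|t|$, while $c(Y+tX)$ is affine in $t$ because $c(X)=0$. Thus $c\geq0$ on $N$, and Lemma \ref{SL} yields \eqref{S}.

(c) Suppose not. Subtracting a multiple of $b$ from $a$, we may assume $X\in\rad a$, so that $c(X,\cdot)=-a(H_bX,\cdot)$. Let $T=\ker db(X)$. We show that $c(X,\cdot)$ vanishes on $T$, which contradicts (a).

If $Y\in T$ and $a(Y)>0$, a curve $X+tY+O(t^2)$ in $N$ lies in $\Gamma$ for small $t\neq0$. Since $c(X)=0$, \eqref{P} gives $c(X,Y)=0$. This suffices if such vectors $Y$ exist, as they form an open subset of $T$. Otherwise $a\leq0$ on $T$. But $H_bX\in T$, and \eqref{mono} gives $a(H_bX)\geq0$. Hence $a(H_bX,\cdot)=0$ on $T$.
\end{proof}

We treat $\tau$ as an additional variable commuting with the others. Put $\tilde a=a-\tau^2$ and $\tilde q=\tilde a+ib$. These are functions on $\Xi=(V/R)\times\rr_\tau$, and so is $c$. Let $\rho$ be a Euclidean norm on $\Xi$ with $\rho\geq|\tau|$, and let $\mathbb S$ be its unit sphere.

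A \emph{symbol of degree $d$} will be a smooth function on $\Xi\setminus\{0\}$, positively homogeneous of degree $d$. Symbols of degree $0$ are identified with functions on $\mathbb S$, so that $H_a$ and $H_b$ become vector fields on $\mathbb S$.

By Lemma \ref{reg}, each zero $(X,\tau)$ of $\tilde q$ on $\mathbb S$ is of one of three kinds:
\begin{itemize}
\item[-] \emph{regular}: $X\in\overline\Gamma$, and $da(X)$, $db(X)$ are independent;
\item[-] \emph{exterior}: $\tau=0$, $db(X)\neq0$ and $X\notin\overline\Gamma$;
\item[-] \emph{singular}: $\tau=0$, $X\in\rad b\setminus R$ and $a(X)=0$.
\end{itemize}
Near a regular zero, $\tilde a$ and $b$ are part of a coordinate system on $\mathbb S$, and $c\geq0$ where both vanish. Taylor's formula and a partition of unity give an open neighbourhood $\mathcal O\subset\mathbb S$ of the regular zeros over which
\begin{equation}\label{dec}
c=p+\theta\tilde a+\kappa b,\qquad p\geq0.
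\end{equation}
Here $p$ has degree $2$, and $\theta,\kappa$ are real of degree $0$.

\subsubsection{The defect measure}

We quantize symbols at $\tau=\tau_j\geq1$. A symbol of degree $d$ belongs uniformly to $S(\rho^d,|dX|^2/\rho^2)$. This metric is slowly varying and temperate, with Planck function $\rho^{-2}\leq\tau^{-2}$. The Weyl calculus of \cite[Sections 18.5, 18.6]{Ho1} therefore applies, and a symbol of degree $d\leq0$ gives an operator of norm $O(\tau^d)$.

The Fefferman--Phong inequality \cite[Theorem 18.6.8]{Ho1} says that a non-negative symbol, with weight the inverse square of the Planck function, has a quantization bounded from below. Applied to $\tau^2f$, it gives
\begin{equation}\label{FP}
f^w\geq-C\tau^{-2}\qquad\text{if $f\geq0$ has degree at most }2.
\end{equation}

Along a subsequence, the defect measure (in the sense of \cite{Ge})
$$\mu(f)=\lim(f^wu,u),\qquad f\in C^\infty(\mathbb S),$$
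exists. It is a probability measure, and $\|f^wu\|^2\to\mu(|f|^2)$. Since $(\tilde q/\rho^2)^wu\to0$, it is supported in $\{\tilde q=0,\ \tau\geq0\}$.

\begin{lemma}\label{support}
\emph{(a)} No exterior zero belongs to $\supp\mu$.

\emph{(b)} If $\chi\in C_c^\infty(\mathcal O)$, then $\chi^wAu$ and $\chi^wBu$ are bounded.

\emph{(c)} A regular zero is not in $\supp\mu$ if, for some $\delta>0$, we have $c\geq\delta\tau^2$ on $\{\tilde q=0\}$ near it.

\emph{(d)} At every regular zero in $\supp\mu$, we have $c=\theta=0$ and $dc=\kappa\,db$.
\end{lemma}

\begin{proof}
(a) Near an exterior zero, $a\leq0$ on $N$, so $a\leq fb$ for a real $f$ of degree $0$. Let $\chi$ be a real cutoff supported there, and let $e=\chi^2(1+if)$. Then $\re(e\tilde q)\leq-\tau^2\chi^2$ and $e^w(P-\lambda)=(e\tilde q)^w+O(1)$. By \eqref{FP}, $\tau^2((\chi^2)^wu,u)\leq C$, so $\mu(\chi^2)=0$.

(b) Put $v=\chi^wu$. Then $(P-\lambda)v$ is bounded. By \eqref{dec} and \eqref{FP}, used with a cutoff equal to $1$ near $\supp\chi$,
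$$(c^wv,v)\geq-C(\|Av\|+\|Bv\|+1).$$
Now \eqref{square} bounds $Av$ and $Bv$, and the commutators of $\chi^w$ with $A$ and $B$ are bounded.

(c) The symbol $c-\delta\tau^2$ locally has a decomposition like \eqref{dec}. The preceding argument then bounds $\delta\tau^2\|v\|^2$ as well.

(d) By (c), $c=0$ at the point. Hence $p=0$, $dp=0$ and $dc=\theta\,d\tilde a+\kappa\,db$ there. Since $c$ does not depend on $\tau$, we get $\theta\tau=0$. Suppose $\theta\neq0$, so that $a(X)=0$. Take $a$ as one of the local coordinates on $N$. Then $\partial_ac(X)=\theta$, and $c\geq0$ for $a\geq0$. It follows that $\theta>0$ and that $c\geq\theta a/2$ for $a\geq0$ near $X$. This contradicts (c).
\end{proof}

By (b), along a further subsequence the limit $m(f)=\lim(f^wBu,u)$ exists for $f\in C_c^\infty(\mathcal O)$. On functions supported in a fixed compact set, it is bounded by $C\|f\|_{L^2(\mu)}$. Thus $m$ is a complex measure on $\mathcal O$, absolutely continuous with respect to $\mu$. Use $i[A,f^w]=(H_af)^w$, $i[B,f^w]=(H_bf)^w$ and $Au=-iBu+o(1)$. For real $f$ we find
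\begin{equation}\label{transport}
\re m(f)=-\tfrac12\mu(H_af),\qquad\im m(f)=\tfrac12\mu(H_bf).
\end{equation}

Let $U=\mathbb S$ if there are no singular zeros, and $U=\mathbb S\cap\{\tau\neq0\}$ otherwise. This open set is invariant under both flows, and $U\cap\supp\mu$ consists of regular zeros. Let $S\subset V$ be the cone of those $X$ for which some $(X,\tau)$ lies over $U\cap\supp\mu$, and let $W$ be the span of $S$.

If a real $f$ vanishes on $U\cap\supp\mu$, then so do $H_af$ and $H_bf$: apply \eqref{transport} to $ff'$, with $f'\in C_c^\infty(\mathcal O\cap U)$ arbitrary. Taking $f=\ell/\rho$ with $\ell$ linear, we see that
\begin{equation}\label{inv}
H_aW\subset W,\qquad H_bW\subset W.
\end{equation}

\subsubsection{Geometry of the support}

For $X\in S$, let $\kappa_X$ be the number such that $c(X,\cdot)=\kappa_Xb(X,\cdot)$. Put
$$y_X=b(X,\cdot),\qquad T_X=\ker y_X,\qquad p_X=c-\kappa_Xb.$$
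Then $X\in\rad p_X$ and
\begin{equation}\label{hyper}
p_X\geq0\quad\text{on }T_X.
\end{equation}
Indeed, if $Y\in T_X$ and $a(X,Y)>0$, a curve $X+tY+O(t^2)$ in $N$ lies in $\Gamma$ for small $t>0$. On this curve, $c=t^2p_X(Y)+O(t^3)$. Such vectors $Y$ fill an open half of $T_X$, which proves \eqref{hyper}. On the other hand, $p_X$ takes negative values on $V$, because \eqref{S} fails.

\begin{lemma}\label{central}
For every $X\in S$, we have $H_bX\in R\setminus\{0\}$.
\end{lemma}

\begin{proof}
We know that $H_bX\neq0$. We distinguish two cases.

\smallskip
\emph{First case: $\kappa_X$ is constant on $S$.} Write $p_0$ for the common form $p_X$. Then $W\subset\rad p_0$. By \eqref{hyper}, $\rad p_0\subset T_X$ for all $X\in S$, since otherwise $p_0\geq0$ on $V$. Hence $b|_W=0$, which means $\sigma(H_bW,W)=0$. By \eqref{inv},
\begin{equation}\label{orth}
a(v,w)=b(v,w)=0,\qquad v\in H_bW,\quad w\in W.
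\end{equation}
Fix $X\in S$, and let $Y$ range over the open set $\{p_0<0\}$. By \eqref{hyper}, $b(X,Y)\neq0$, so some $Y'\in Y+\rr X$ lies in $N$. If $w\in W$ and $b(Y,w)=0$, the line $Y'+\rr w$ lies in $N\cap\{c<0\}$. By \eqref{P}, $a\leq0$ on this line. Therefore
\begin{equation}\label{line}
a(w)\leq0,\qquad\text{and }a(Y',w)=0\text{ if }a(w)=0.
\end{equation}

Suppose that $a(w_0)>0$ for some $w_0\in W$, and let $v=H_bX$. If $b(Y,v)\neq0$, a suitable $w=w_0+tv$ contradicts \eqref{line}, in view of \eqref{orth}. So $b(Y,v)=0$, and then $a(Y,v)=a(Y',v)=0$. As $Y$ ranges over an open set, $v\in R$.

Otherwise $a\leq0$ on $W$. Since $a\geq0$ on the spanning set $S$, we get $a|_W=0$. Now \eqref{line} gives the polynomial identity in $Y$
$$a(Y,w)\,b(Y,X)=b(Y,w)\,a(Y,X),\qquad w\in W.$$
As $a(X,\cdot)$ and $b(X,\cdot)$ are independent, it implies $w\in\rr X+R$. In particular $H_aX\equiv t_1X$ and $H_bX\equiv t_2X$ modulo $R$. By \eqref{polar}, $c(X,\cdot)=t_1b(X,\cdot)-t_2a(X,\cdot)$. Hence $t_2=0$.

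\smallskip
\emph{Second case: $\kappa_X$ is not constant.} Let $\kappa_X\neq\kappa_{X'}$. The symmetry of $c(X,X')$ gives $X'\in T_X$, and $p_X(X')=0$. By \eqref{hyper}, the form $p_X(X',\cdot)=(\kappa_{X'}-\kappa_X)y_{X'}$ vanishes on $T_X$. It follows that all the $y_X$ are multiples of one form $y$, and $y|_W=0$. Thus $b(w,\cdot)$ and $c(w,\cdot)$ lie in $\rr y$ for all $w\in W$. Moreover, some $w_0\in W$ has $b(w_0,\cdot)=0$ and $c(w_0,\cdot)\neq0$.

Let $v=H_bX\in W$. By \eqref{polar}, $a(v,\cdot)\in\rr y$. Lemma \ref{reg}(a) then gives $v\in\rad b$. Suppose that $a(v,\cdot)\neq0$. Then $H_av$ and $v$ are both non-zero multiples of the vector $H_y$, so $c(v,\cdot)=0$ by \eqref{polar}. Any $Y\in N$ with $y(Y)\neq0$ can now be moved into $\Gamma$ along $v$ without changing $c$. Hence $c\geq0$ at all such points. This is impossible, since $c(Y+tw_0)$ is a non-constant affine function of $t$. So $v\in R$.
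\end{proof}

\subsubsection{Separation of the real and imaginary parts}

\begin{lemma}\label{sep}
For every real $\chi\in C_c^\infty(\mathcal O\cap U)$,
$$\chi^wAu\to0,\qquad\chi^wBu\to0,\qquad((\chi^2p)^wu,u)\to0.$$
\end{lemma}

\begin{proof}
By Lemma \ref{central}, the vector field $H_b$ on $\mathbb S$ vanishes on $U\cap\supp\mu$. So $m$ is real on $U$. For real $f\in C_c^\infty(\mathcal O\cap U)$ we have the exact identity
$$(A-iB)f^w(A+iB)=Af^wA+Bf^wB+(H_af)^wB-(H_bf)^wA+f^wc^w.$$
Take the real part of its expectation in $u$ and insert \eqref{dec}. Recall that for real symbols $f_0,f_2$ of degrees $0$ and $2$, the symmetric part of $f_0^wf_2^w$ is $(f_0f_2)^w+O(\tau^{-2})$. Since $H_bf$ and $f\theta$ vanish on $\supp\mu$, we obtain
\begin{equation}\label{limit}
(f^wAu,Au)+(f^wBu,Bu)+((fp)^wu,u)\longrightarrow-m(H_af+\kappa f).
\end{equation}
If $f\geq0$, each term on the left is at least $-o(1)$, by \eqref{FP} and Lemma \ref{support}(b). It therefore suffices to prove that $m=0$ on $U$, and to take $f=\chi^2$.

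Regard $m$ as a Radon measure on $U$, and extend $\kappa$ smoothly to $U$ without changing it near $U\cap\supp\mu$. By inserting cutoffs, \eqref{transport} holds for all $f\in C_c^\infty(U)$, and $m(H_af+\kappa f)\leq0$ if $f\geq0$. Let $\Phi_t$ be the flow of $H_a$ on $U$, and put $J_t=\exp\int_0^t\kappa\circ\Phi_s\,ds>0$. Apply the inequality to $J_t\cdot(f\circ\Phi_t)$, apply \eqref{transport} to $f\circ\Phi_{-t}$, and integrate in $t$. For relatively compact Borel sets $E\subset U$ and $t\geq0$, this gives
$$m(\Phi_tE)\geq\int_EJ_t\,dm,\qquad\mu(\Phi_1E)-\mu(E)=2\int_0^1m(\Phi_tE)\,dt.$$

Suppose that the restriction of $m$ to $E$ is non-negative. By the first formula, the same holds for each $\Phi_tE$, $t\geq0$, and hence for $E'=\bigcup_{k\in\mathbb N}\Phi_kE$, which contains $E$. Both formulas extend to $E'$ by monotone convergence. Since $\Phi_1E'\subset E'$ and $\mu$ is finite,
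$$0\geq\mu(\Phi_1E')-\mu(E')\geq2\int_0^1\!\!\int_{E'}J_t\,dm\,dt.$$
Thus $m(E)=0$. By the Hahn decomposition, $m\leq0$. The same argument with negative sets and negative times gives $m\geq0$.
\end{proof}

Since the argument applies to every subsequence, Lemma \ref{sep} holds for every null sequence with defect measure $\mu$.

\medskip
\noindent\textit{End of the proof of Theorem \ref{T1}.} We show that no null sequence satisfies \eqref{energy}, which implies (I). Otherwise, along a subsequence,
$$\nu(f)=\lim(f(\cdot/\tau)^wu,u),\qquad f\in C_c^\infty(V),$$
defines a probability measure on $V$. Its image under $X\mapsto(X,1)/\rho(X,1)$ is $\mu$, so $\nu$ is carried by $S$.

For real $f$ we have $\nu(H_bf)=2\lim\im(f(\cdot/\tau)^wBu,u)$. Without changing the left side, we may cut $f$ off so that its support lies over $\mathcal O\cap U$. Lemma \ref{sep} then shows that the limit is zero. Thus $\nu$ is invariant under the flow of $H_b$. But by Lemma \ref{central}, $e^{tH_b}X=X+tH_bX\to\infty$ for every $X\in S$. This contradicts Poincar\'e's recurrence theorem. \hfill$\Box$

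\subsubsection{Proof of \emph{(II)} when there are no singular zeros}

Here $U=\mathbb S$. Fix a real $\chi\in C_c^\infty(\mathcal O)$ equal to $1$ near $\supp\mu$. Replacing $u$ by $\chi^wu$ and normalizing, we keep the same $\mu$. By Lemma \ref{sep}, we now have $Au\to0$ and $Bu\to0$.

We next apply G\aa rding's smoothing by convolution on a group. Let $G$ be the connected Lie subgroup of the product of the metaplectic group with $\rr$ whose Lie algebra is generated by $(a,1)$ and $(b,0)$. It acts linearly on $V$ and fixes $R$ pointwise. It has unitary representations $\pi_j$ with $d\pi_j(r,t)=i(r^w-t\lambda_j)$. The two corresponding one-parameter subgroups generate $G$, so $\pi_j(g)u_j-u_j\to0$ for each $g\in G$.

Choose $F\in C_c^\infty(G)$ with left Haar integral $1$, and put
$$v_j=\int_GF(g)\pi_j(g)u_j\,dg\in\mathcal S.$$
By dominated convergence, $v_j-u_j\to0$. Also $d\pi_j(r,t)v_j\to0$ for every element of the Lie algebra, because right-invariant derivatives of $F$ have integral zero. Consequently, for each $g$, the sequence $\pi_j(g)v_j$ is, up to normalization, a null sequence with defect measure $\mu$. In particular, $\mu$ and $S$ are invariant under $G$.

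Let $\mathcal I$ be the space of real symbols $\phi$ of degree $1$ such that $\phi^w\pi_j(g)v_j\to0$ for all $g$. It is invariant under $G$ and under multiplication by real symbols of degree $0$. Its elements vanish on $\supp\mu$. For $\phi,\psi\in\mathcal I$ and $f$ real of degree $0$, the expectation of $[(f\phi)^w,\psi^w]$ in $v_j$ tends to zero. Hence $\{\phi,\psi\}=0$ on $\supp\mu$.

The space $\mathcal I$ contains $\tilde a/\rho$ and $b/\rho$. It also contains $\partial_w(\chi^2p)$ for each $w\in V$. Indeed, $\chi^2p$ is non-negative with bounded second derivatives, so $|\partial_w(\chi^2p)|^2\leq C\chi^2p$. The claim follows from \eqref{FP} and Lemma \ref{sep}.

For $X\in S$, let $\cL_X\subset V^*$ consist of the differentials in $X$ of the elements of $\mathcal I$ at $(X,\sqrt{a(X)})$. Let $C_X\subset V$ be its annihilator. Then $\cL_X$ is commutative, it contains $da(X)$ and $db(X)$, and $gC_X=C_{gX}$. If $w\in C_X$, then \eqref{dec} and Lemma \ref{support}(d) give $2p_X(w)=\partial_w^2p=0$ at this point. By \eqref{hyper},
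\begin{equation}\label{CX}
C_X\subset\rad(p_X|_{T_X}).
\end{equation}

Fix a $G$-orbit in $S$. By Lemma \ref{central}, modulo $R$ it is a single trajectory $X(t)$ of $H_a$. By \eqref{polar}, $\frac d{dt}y_{X(t)}=\kappa_{X(t)}y_{X(t)}$. So the hyperplane $T=T_X=\ker y$ is constant on the orbit. Also $\{y,a\}=\{y,b\}=0$, since $H_y\in R$.

The values of $\kappa_X$ on the orbit form an interval, and $(c-\kappa b)|_T\geq0$ for all $\kappa$ in it. For interior values of $\kappa$, these non-negative forms have the same radical. Choose $X$ on the orbit, with $\kappa_X$ interior unless the interval is a point. By \eqref{CX}, $gC_X\subset\rad(p_X|_T)$ for $g$ near the identity, and hence for all $g$ by analyticity.

Let $\cL$ be the annihilator of the span of the $gC_X$. It is invariant under $G$ and contains $y$. It is commutative, being contained in $\cL_X$. Finally $p_X\in\cL^2+yV^*$. By Lemma \ref{sol}, $\g$ is solvable. \hfill$\Box$

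\subsubsection{Proof of \emph{(II)} when there are singular zeros}

Assume that $\g$ is not solvable. We shall prove that $\mu=0$, which is absurd. Let $(X,0)$ be any singular zero, and put $\alpha=a(X,\cdot)\neq0$.

\medskip
\noindent\textit{Step 1: the form of $q$.} By \eqref{polar}, for $Y\in N$,
$$a(Y+tX)=a(Y)+2t\alpha(Y),\qquad c(Y+tX)=c(Y)-2t(H_b\alpha)(Y).$$
So \eqref{P} gives $\alpha H_b\alpha\leq0$ on $N$. By Lemma \ref{SL}, $H_b(\alpha^2)\leq\kappa_0b$ for a constant $\kappa_0$. This constant is zero, since otherwise $\alpha^2\to-\infty$ along a trajectory of $H_b$ with $\kappa_0b<0$. Hence $H_b\alpha=-\gamma\alpha$ with $\gamma\geq0$.

Now $c-\gamma a$ is invariant under translation along $X$. Choosing $t$ so that $a\to0^+$, we find $c\geq\gamma a$ on $N\cap\{\alpha\neq0\}$. This set is not dense in $N$, because \eqref{S} fails. Therefore, for a linear form $\beta$ independent of $\alpha$,
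\begin{equation}\label{factor}
b=\alpha\beta,\qquad\gamma=\{\alpha,\beta\},\qquad c\geq\gamma a\ \text{ on }\ker\beta.
\end{equation}

On $\ker\alpha$ we have $H_b=\beta H_\alpha$. If $\gamma>0$, the backward trajectories in $\ker\alpha$ converge to points of $\rad b$. By \eqref{mono} and Lemma \ref{reg}(b),
\begin{equation}\label{neg}
a\leq0\quad\text{on }\ker\alpha.
\end{equation}

Suppose that $\gamma=0$. The vectors $H_\alpha$ and $H_\beta$ then lie in $\rad b$. On $\ker\beta$ we have $c=\alpha H_a\beta\geq0$, so $H_a\beta=k\alpha+k'\beta$ with $k\geq0$. In fact $k>0$, by Lemma \ref{sol} with $\cL=0$ and $y=\beta$.

Next, $a(H_\alpha)<0$. Otherwise, by Lemma \ref{reg}(b), $H_a\alpha=-2a(H_\alpha,\cdot)$ would vanish on $\rad b$, and Lemma \ref{sol} would apply with $\cL=\rr\alpha+\rr\beta$ and $y=0$. Thus $a\to-\infty$ along the trajectories of $H_b$ in $\ker\alpha\setminus\ker\beta$, and \eqref{mono} gives \eqref{neg} again.

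Finally, $a(H_\beta)=-\frac12(H_a\beta)(H_\beta)=0$, so \eqref{neg} forces $k'=0$. We have obtained
\begin{equation}\label{zero}
H_q\beta=k\alpha,\quad k>0,\quad a(H_\alpha)<0\qquad\text{if }\gamma=0.
\end{equation}

By \eqref{neg}, regular zeros satisfy $\beta=0$ and $\alpha\neq0$. There $c\geq\gamma\tau^2$ if $\gamma>0$, and $c=k\alpha^2>0$ if $\gamma=0$. By Lemma \ref{support}, $\supp\mu$ consists of singular zeros only. In particular $\beta=0$ on it.

By \eqref{neg} we can write
$$q=\alpha\zeta-r,\qquad\zeta=s+i\beta,$$
with $s$ a real linear form and $r$ a non-negative quadratic form, both defined on $V/R$. At $X$ we have $dr=0$, $\zeta=2$ and $H_q=\zeta H_\alpha$. Near $(X,0)$,
$$\im(\tilde q/\zeta)=\beta F,\qquad F=(r+\tau^2)/|\zeta|^2\geq0.$$
Let $\chi$ be a real cutoff of degree $0$ supported close to $(X,0)$. It remains to show that $\mu(\chi^2)=0$. We use the exact composition formula
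\begin{equation}\label{comp}
e\,\sharp\,\tilde q=e\tilde q+\tfrac i2H_qe+\mathcal De,
\end{equation}
where $\mathcal De$ is a constant linear combination of second derivatives of $e$. If $e^w$ is uniformly bounded, the expectation of $(e\,\sharp\,\tilde q)^w$ in $u$ tends to zero.

\medskip
\noindent\textit{Step 2: the case $\gamma>0$.} Take $e=\chi^2\beta/\zeta$. Then $\im(e\tilde q)=\chi^2\beta^2F\geq0$. By \eqref{FP} and \eqref{comp}, $\mu(\re H_qe)\leq0$. On $\supp\mu$ we have $H_qe=\chi^2H_q\beta/\zeta$, and $H_q\beta/\zeta=\gamma>0$ at $X$. Hence $\mu(\chi^2)=0$.

\medskip
\noindent\textit{Step 3: the case $\gamma=0$.} Put $\ell=-a(H_\alpha,\cdot)$. By Lemma \ref{reg}(b), $\ell$ vanishes at all singular zeros. By \eqref{zero}, $H_q\ell/\zeta>0$ at $X$.

We use the finer metric
$$g_1=\frac{d\beta^2}{\langle\beta\rangle^2}+\frac{|dX|^2}{\rho^2},\qquad\langle\beta\rangle=(1+\beta^2)^{1/2}.$$
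It is slowly varying and temperate, uniformly in $\tau\geq1$. Its Planck function is comparable to $(\rho\langle\beta\rangle)^{-1}$. As in \eqref{FP}, non-negative symbols in $S(\rho\langle\beta\rangle,g_1)$ have quantizations bounded below by $-C/\tau$.

Let $\varphi(\beta)=\beta/\langle\beta\rangle$ and $\Omega=\beta\varphi+\frac k2\varphi'$. Then $\Omega\geq\delta|\beta|$ for some $\delta>0$. Take $e=\chi^2\rho\varphi/\zeta\in S(1,g_1)$ in \eqref{comp}. By \eqref{zero}, $\re(H_q\beta/\zeta)=k(F+\tilde a/|\zeta|^2)$. Therefore
$$\im(e\,\sharp\,\tilde q)\equiv\chi^2\rho F\Omega+e_1\tilde a\pmod{S(1,g_1)},\qquad e_1=\frac{k\chi^2\rho\varphi'}{2|\zeta|^2}\in S(\rho^{-1},g_1).$$
Also $e_1\tilde a\equiv\re(e_1\,\sharp\,\tilde q)$ modulo $S(1,g_1)$. It follows that
\begin{equation}\label{first}
((\chi^2\rho F\Omega)^wu,u)\leq C_0.
\end{equation}

Now fix $\eps>0$, and let $f=\eps\delta\sin(\ell/(\eps\delta\rho))$, a symbol of degree $0$. Take $e=\chi^2\rho f/\zeta$ in \eqref{comp}. Since $\ell=0$ on $\supp\mu$, we get
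$$\tfrac12\mu\big(\chi^2\re(H_q\ell/\zeta)\big)=-\lim((\chi^2\rho F\beta f)^wu,u).$$
The symbol $\chi^2\rho F(\eps\Omega+\beta f)$ is non-negative and lies in $S(\rho\langle\beta\rangle,g_1)$. By \eqref{first}, the right side is therefore at most $C_0\eps$. Letting $\eps\to0$ gives $\mu(\chi^2)=0$.

This proves (II) in all cases, and with it Theorem \ref{T2}. \hfill$\Box$

\subsection{Proofs of the corollaries}

\noindent\textit{Proof of Corollary \ref{C1}.} The cone $\Sigma(q)$ is convex \cite{Di}, so after a rotation we may assume $a\geq0$. The open set $\Lambda_-(q)$ is contained in $\mathring\Sigma(q)$. Suppose that $z\in\mathring\Sigma(q)\setminus\Lambda_-(q)$. We must show that $c\geq0$.

The form $r=b-(\im z/\re z)a$ is indefinite, and $c=H_ar\geq0$ on the non-empty set $\{r=0,\ a>0\}$. If this set is not dense in $\{r=0\}$, then $a=\ell^2$ and $r=\ell\ell'$ for linear forms $\ell,\ell'$. In that case $c=2\{\ell,\ell'\}a$, so $c\geq0$.

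Otherwise $H_ar\geq\kappa r$ by Lemma \ref{SL}, and $e^{-\kappa t}r(e^{tH_a}X)$ is non-decreasing. The flow of $H_a$ grows at most linearly, because $|H_aX|^2\leq Ca(X)$. If $\kappa>0$, starting from $r>0$ gives exponential growth as $t\to+\infty$. If $\kappa<0$, starting from $r<0$ gives it as $t\to-\infty$. Hence $\kappa=0$ and $c\geq0$.

In the elliptic case we may take $a$ positive definite. Then $\int ce^{-a}dX=\int H_a(be^{-a})dX=0$, so $c\geq0$ forces $c\equiv0$. \hfill$\Box$

\medskip
\noindent\textit{Proof of Corollary \ref{C2}.} Take $z=1$. If $1\notin\mathring\Sigma(q)$, then $c=0$ on $q^{-1}(1)$. Theorem \ref{T2} applies to both $q$ and $\bar q$, which gives the upper bound.

If $1\in\mathring\Sigma(q)$, then $b$ is indefinite and $\Gamma$ is a non-empty open subset of $N$. Suppose that $c=0$ on $\Gamma$. Then an irreducible factor of $b$ divides $c$. So either $c\in\rr b$, or $b=\alpha\beta$ with $H_a\beta\in\rr\beta$. In both cases $\g$ is solvable by Lemma \ref{sol}, contrary to the assumption. Hence $1\in\Lambda_-(q)\cup\Lambda_-(\bar q)$. By Theorem \ref{T1}, either $P_h-1$ or its adjoint has an exponentially accurate quasimode. \hfill$\Box$

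\end{document}
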